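\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\prfe}{\hspace*{\fill}$\Box$\par\smallskip}
\newcommand{\step}[1]{\par\smallskip\noindent{\em #1}\ }
\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\mathcal H_C}
\newcommand{\PS}{\mathcal P}
\newcommand{\ekin}{E_{\mathrm{kin}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\sloppy

\title{Stability of the King models under arbitrary perturbations, with an absolute constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guo and Rein proved a Lipschitz stability estimate for a King model of the Vlasov-Poisson system under certain small, spherically symmetric rearrangements. We prove such an estimate, up to translations, without any assumption of symmetry, equimeasurability or smallness, and with one constant for all King models. It contains one additional term, the cube of the $L^{9/7,3}$ norm of the perturbation, and we show that this term is necessary. We also find the exact order of the modulus of stability for perturbations bounded in $L^p$. Stability holds if and only if $p>9/7$, and it is Lipschitz if and only if $p\ge 3/2$.
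\end{abstract}

\section{Introduction}

A stellar system in which close encounters play no role is described by a density $f=f(t,x,v)\ge0$, $x,v\in\R^3$, which solves the Vlasov-Poisson system
\begin{equation}\label{vp}
\partial_t f+v\cdot\nabla_x f-\nabla U_f\cdot\nabla_v f=0,\qquad
U_f=-\frac1{|x|}*\rho_f,\qquad \rho_f=\int f\,dv .
\end{equation}
The standard equilibria for globular clusters are those of {\sc King} \cite{Ki},
\[
f_0=\left(e^{E_0-E}-1\right)_+,\qquad E=\tfrac12|v|^2+U_0(x),\qquad U_0=U_{f_0}.
\]
There is one such spherically symmetric steady state for each value of the central depth $W:=E_0-U_0(0)>0$. It has finite mass $M$ and finite radius $R$, and $E_0=-M/R$, cf.\ \cite{RR}.

Write $\ekin(f):=\frac12\iint|v|^2f$, $Q(\psi):=\frac1{8\pi}\int|\nabla\psi|^2dx$, and $\Phi(f):=(1+f)\ln(1+f)-f$. The energy-Casimir functional
\[
\Hc(f):=\ekin(f)-Q(U_f)+\iint(\Phi(f)-E_0f)\,dv\,dx
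\]
is conserved. It satisfies $\Hc(f)-\Hc(f_0)=D(f)-Q(U_f-U_0)$, where
\[
D(f):=\iint\left[\Phi(f)-\Phi(f_0)+(E-E_0)(f-f_0)\right]dv\,dx\ge0 .
\]
The associated distance is $d(f,f_0):=D(f)+Q(U_f-U_0)$. {\sc Guo} and {\sc Rein} \cite{GR} proved that
\begin{equation}\label{old}
d(f(t),f_0)\le C\,d(f(0),f_0),\qquad t\ge0,
\end{equation}
if $f(0)$ is spherically symmetric, close to $f_0$, and equimeasurable with $f_0$ on the level sets of $|x\times v|$. Their constant comes from an argument by contradiction and depends on $W$.

General spherically symmetric perturbations were then studied by {\sc Guo} and {\sc Lin} \cite{GL} and by {\sc Lemou, M\'ehats} and {\sc Rapha\"el} \cite{LMR1}. In \cite{LMR2} the latter authors removed the symmetry. They proved orbital stability of a large class of isotropic models, including King's, under small perturbations with a given $L^\infty$ bound. {\sc Lemou} \cite{Le} made this quantitative by a local estimate of $\|f-f_0\|_1^2$, up to a translation, in terms of the excess energy and the $L^1$ distance of the decreasing rearrangements. That distance is of first order in the perturbation, while $d$ is of second order for perturbations inside the support of $f_0$, so that (\ref{old}) does not follow. In all these results the admissible neighborhood and the constants depend on the model.

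One would like (\ref{old}) to hold, up to translations, for every solution and every King model with a single constant. We show that this is false, and that it becomes true once one explicit term is added on the right. The uniformity in $W$ is not a matter of compactness. As $W\to\infty$, $\|f_0\|_\infty$ diverges and the core shrinks to a fraction $e^{-W/2}$ of the radius, so that the model extends over arbitrarily many scales. Numerically, it ceases to be a local entropy maximum at fixed mass and energy already near $W=7.44$ \cite{CLM}.

As in \cite{LMR2}, which builds on \cite{Al,WZS}, we pass to a functional of the potential by rearranging $f$ with respect to the particle energy. We do not use its second variation. The radial part is estimated by transporting mass within each level set of $f$, in the spirit of the treatment of aggregation-diffusion equations in \cite{CCH}. For the non-radial part we compose the King potential with monotone functions which turn it into an optimizer of the Sobolev inequality, one for each dyadic scale, and apply the theorem of {\sc Bianchi} and {\sc Egnell} \cite{BE} at each scale. The counterexamples are built from the explicit solutions of {\sc Kurth} \cite{Ku}; smooth solutions which follow a collapsing dust ball were constructed in \cite{RT}.

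Section~2 states the results and derives the stability estimate from an inequality for $\Hc$. That inequality is proven in Section~3, and the optimality statements in Section~4. An appendix contains uniform bounds for the King models.

\section{Main results}

A {\em state} is a bounded, measurable, compactly supported function $f\ge0$ on $\R^6$ with positive mass. Every state launches a unique global solution of (\ref{vp}) which consists of states, is transported by a measure preserving flow, and conserves the energy \cite{LP,Pf,Sch,Lo}. These are the solutions we consider.

A Galilean boost of $f_0$ drifts away from $f_0$, so translations must be allowed. A superscript $a\in\R^3$ denotes the substitution $x\mapsto x-a$, and
\begin{equation}\label{dbar}
\bar d(f,f_0):=\inf_a d(f^a,f_0)=\Hc(f)-\Hc(f_0)+2\inf_aQ(U_f-U_0^a).
\end{equation}
Let $g^*$ be the decreasing rearrangement of $|g|$ on $]0,\infty[$, and let $\|g\|_{p,q}^q:=\int_0^\infty(s^{1/p}g^*(s))^q\,ds/s$ define the Lorentz norms. We put
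\[
N(g):=\|g\|_{9/7,3}^3=\int_0^\infty g^*(s)^3s^{4/3}ds\le C\|g\|_{9/7}^3 .
\]

\begin{theorem}\label{main}
There are absolute constants $C,C'$ such that for every King model $f_0$, every solution of (\ref{vp}), and all $t\ge0$,
\begin{align*}
\bar d(f(t),f_0)&\le C\left[d(f(0),f_0)+N(f(0)^*-f_0^*)\right]\\
&\le C'\left[d(f(0),f_0)+\|f(0)-f_0\|_{9/7,3}^3\right].
\end{align*}
\end{theorem}

The exponent $9/7$ is familiar as the critical one for bounding the potential energy by the kinetic energy. The next theorem shows that it is also a threshold for the dynamics near $f_0$. For $1\le p\le\infty$ let
\[
\omega_p(\delta):=\sup\left\{\bar d(f(t),f_0)\ \middle|\ t\ge0,\ d(f(0),f_0)\le\delta,\ \|f(0)-f_0\|_p\le1\right\}.
\]

\begin{theorem}\label{sharp}
Fix any King model.
\begin{itemize}
\item[(a)] For small $\delta>0$, up to positive factors depending on $W$ and $p$,
\[
\omega_p(\delta)\asymp
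\begin{cases}
\delta,& 3/2\le p\le\infty,\\
\left(\delta/|\ln\delta|\right)^{\frac{7p-9}{3p-3}},& 9/7\le p<3/2,\\
\infty,& 1\le p<9/7.
\end{cases}
\]
\item[(b)] There are spherically symmetric data $f_n(0)\in C^1_c(\R^6)$ and times $t_n\to0$ such that $d(f_n(0),f_0)\to0$ and $\|f_n(0)-f_0\|_p\to0$ for all $p<9/7$, but $\bar d(f_n(t_n),f_0)\to\infty$.
\item[(c)] For every $q>3$ there are solutions with $d(f_n(0),f_0)\to0$ and $\|f_n(0)-f_0\|_{9/7,q}\to0$, but $\sup_t\bar d(f_n(t),f_0)\to\infty$.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.}
1. If $f(0)$ is a rearrangement of $f_0$, then $N(f(0)^*-f_0^*)=0$. If it is also spherically symmetric, as in \cite{GR}, then (\ref{old}) holds with $C=15$ and without a smallness condition, see Subsection~\ref{radsec}.

2. Theorem~1.2 of \cite{GL} is stated without a bound on the size of $f(0)$. By part (b), such a bound is indispensable for stability in the distance $d$, even in spherical symmetry.

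3. We do not compute the constants in Theorem~\ref{main}. Our counterexamples produce a large energy in a small mass, and we do not decide whether stability in $L^1$ alone survives without any control of $N$.

\smallskip

To state the inequality behind Theorem~\ref{main} we put $u:=-U_0$. If $\psi=-U_f$ for a state $f$, or if $\psi$ is equimeasurable with such a function, let
\[
n_\psi(e):=\|(e+\psi)_+\|_{3/2},\qquad e<0 .
\]
The set $\{\frac12|v|^2-\psi<e\}$ has volume $c_1n_\psi(e)^{3/2}$ with $c_1=8\pi\sqrt2/3$. The function $n_\psi$ is convex, and strictly increasing where it is positive. It is unbounded, since $U_f$ decays like $1/|x|$. Hence for $s>0$ there is a unique energy $e=e_\psi(s)<0$ at which this volume equals $s$. The bathtub principle, applied to the level sets of a state $g$, gives
\begin{equation}\label{bath}
\iint\left(\tfrac12|v|^2-\psi\right)g\,dv\,dx\ge\int_0^\infty e_\psi\, g^*ds,
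\end{equation}
with equality if $g$ is a non-increasing function of $\frac12|v|^2-\psi$. Thus
\[
D_*(f):=\int_0^\infty\left[\Phi(f^*)-\Phi(f_0^*)+(e_u-E_0)(f^*-f_0^*)\right]ds
\]
is the minimum of $D$ over the rearrangements of $f$.

\begin{theorem}\label{lower}
There are absolute constants $c,C>0$ such that for every King model $f_0$ and every state $f$,
\[
c\,\inf_aQ(U_f-U_0^a)\le\Hc(f)-\Hc(f_0)+C\left[D_*(f)+N(f^*-f_0^*)\right].
\]
\end{theorem}

\noindent{\bf Proof of Theorem~\ref{main}.}
By (\ref{dbar}) and Theorem~\ref{lower},
\[
\bar d(f,f_0)\le\left(1+\tfrac2c\right)\left(\Hc(f)-\Hc(f_0)\right)+\tfrac{2C}c\left[D_*(f)+N(f^*-f_0^*)\right].
\]
The right hand side is constant along solutions. Both $\Hc(f)-\Hc(f_0)$ and $D_*(f)$ are at most $d(f,f_0)$, and the first estimate follows. The second one follows from the inequality $\int_0^s(f^*-f_0^*)^*\le\int_0^s(f-f_0)^*$ of \cite{LS} and from Hardy's inequality $\int_0^\infty(s^{-1}\int_0^sg^*)^3s^{4/3}ds\le(9/2)^3N(g)$.
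\prfe

\section{Proof of Theorem~\ref{lower}}

In this section and in the appendix, $\lesssim$ and $\approx$ denote inequalities and two-sided bounds with absolute constants. The system (\ref{vp}) is invariant under
\begin{equation}\label{scale}
f\mapsto\lambda f(Vt/L,x/L,v/V),\qquad \lambda=L^{-2}V^{-1}.
\end{equation}
This multiplies masses by $LV^2$, and energies as well as $N$ by $LV^4$. We apply it with $V^2=\lambda=1/\sigma$, where $\sigma:=\min\{W,1\}$. If $\Phi$ is replaced by $\sigma^{-2}\Phi(\sigma\,\cdot)$, then all terms in Theorem~\ref{lower} acquire the same factor. We may therefore assume that
\begin{equation}\label{norm}
f_0=\frac{(e^{\sigma(E_0-E)}-1)_+}{\sigma},\quad \Phi'(f)=\frac{\ln(1+\sigma f)}\sigma,\quad E_0+u(0)=w:=\max\{W,1\}.
\end{equation}
Let $m_f(r)$ be the mass of $f$ in $\{|x|<r\}$, and $m_0:=m_{f_0}$, $\rho_0:=\rho_{f_0}$. Then $u'=-m_0/r^2$. The following bounds are proven in the appendix.

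\begin{lemma}\label{shape}
Assume (\ref{norm}) and let $r_c:=e^{-w/2}$. Then $M\approx R\approx1$, $e^{E_0+u(r)}\lesssim r^{-2}$ for $r\le R$, and for all $r>0$,
\[
m_0(r)\approx\frac{r^3}{(r_c+r)^2(1+r)},\qquad
0\le3-\frac{4\pi r^3\rho_0(r)}{m_0(r)}\lesssim\frac{r^2}{r_c^2}.
\]
In particular, $|u'(r)|\lesssim1/r$.
\end{lemma}

We treat in turn the radial redistribution of mass, the loss of symmetry, and the change of $f^*$. The three estimates are combined in Subsection~\ref{endsec}.

\subsection{Radial transport of the level sets}\label{radsec}

\begin{lemma}\label{radial}
If $f$ is a state with $f^*=f_0^*$, then
\[
D(f)=\iint E\,(f-f_0)\,dv\,dx\ge\frac47\int_0^\infty\frac{(m_f-m_0)^2}{r^2}\,dr .
\]
\end{lemma}

\prf
Fix $0<\tau<\|f_0\|_\infty$. The sets $A=\{f>\tau\}$ and $A_0=\{f_0>\tau\}=\{E<e\}$ have equal volume. Let $\mu(r)$ and $\mu_0(r)$ be the volumes of their parts in $\{|x|<r\}$, and write $\mu'=4\pi r^2\varrho$, $\mu_0'=4\pi r^2\varrho_0$. Then $\varrho$ is bounded, $\varrho_0=\frac{4\pi}3(2e-2U_0)_+^{3/2}$, and
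\[
P:=\tfrac{4\pi}{15}(2e-2U_0)_+^{5/2}=c_0\varrho_0^{5/3}\quad\mbox{satisfies}\quad P'=-\varrho_0m_0/r^2 .
\]
Among sets of velocities with given volume, the centered ball has the least kinetic energy. Together with Jensen's inequality on spheres this gives
\[
\iint_A\tfrac12|v|^2\ge6\pi c_0\int_0^\infty\varrho^{5/3}r^2dr .
\]
Let $S:=\mu_0^{-1}\circ\mu$, where $\mu_0$ is inverted on the support of $\varrho_0$. This map pushes $d\mu$ forward to $d\mu_0$. On the interval $I=\{0<\mu<\mathrm{vol}\,A\}$ it is locally Lipschitz, and $j:=\varrho/\varrho_0(S)=S^2S'/r^2$. Young's inequality $3j^{5/3}\ge5(S/r)^2j-2(S/r)^5$ shows that a.e.\ on $I$,
\[
6\pi c_0\varrho^{5/3}r^2\ge2\pi P(S)\left(\frac{S^5}{r^2}\right)'
=\left(2\pi P(S)\frac{S^5}{r^2}\right)'+\frac{S\,m_0(S)}{2r^2}\,\mu' .
\]
The function $P(S)S^5/r^2$ vanishes at both ends of $I$; note that $S=O(r)$ for $r\to0$. Hence $\iint_A\frac12|v|^2\ge\int\frac{S m_0(S)}{2r^2}d\mu$. For $A=A_0$ all these inequalities are equalities. Subtracting and using Fubini's theorem, we obtain
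\begin{align*}
\iint_AE-\iint_{A_0}E
&\ge\int\left[\frac{S\,m_0(S)}2\left(\frac1{r^2}-\frac1{S^2}\right)+U_0(r)-U_0(S)\right]d\mu(r)\\
&=\int\!\!\int_{S}^{r}\frac{\xi m_0(\xi)-S\,m_0(S)}{\xi^3}\,d\xi\,d\mu(r)\\
&=\int_0^\infty\!\!\int_{I_\xi}\left|\xi m_0(\xi)-s\,m_0(s)\right|d\mu_0(s)\,\frac{d\xi}{\xi^3},
\end{align*}
where $I_\xi$ is the interval between $\xi$ and $S(\xi)$.

We now integrate over $\tau$, observing that $\int\mu\,d\tau=m_f$ and $\int\mu_0\,d\tau=m_0$. For fixed $\xi$ the measures $\mathbf 1_{I_\xi}d\mu_0$ add up to a measure $\nu\le dm_0$ with
\[
\nu\{s>\xi\}-\nu\{s<\xi\}=m_f(\xi)-m_0(\xi)=:\alpha\,m_0(\xi),\qquad\alpha\ge-1 .
\]
Let $z:=m_0(s)/m_0(\xi)$. Since $m_0(s)/s^3$ is non-increasing, $s/\xi\le z^{1/3}$ for $s<\xi$, and $s/\xi\ge z^{1/3}$ for $s>\xi$. By the bathtub principle,
\begin{align*}
\int\left|\xi m_0(\xi)-s\,m_0(s)\right|d\nu
&\ge\xi m_0(\xi)\int|z^{4/3}-1|\,d\nu\\
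&\ge\xi m_0(\xi)^2\int_1^{1+\alpha}(z^{4/3}-1)\,dz .
\end{align*}
The last integral equals $\alpha^2\int_0^1\alpha^{-1}((1+\alpha t)^{4/3}-1)\,dt$. By convexity the factor of $\alpha^2$ increases with $\alpha$, and for $\alpha=-1$ it equals $4/7$.
\prfe

For spherically symmetric $f$ the lemma says that $Q(U_f-U_0)\le\frac78D(f)$. Therefore $d(f,f_0)\le\frac{15}8D(f)\le15\,(\Hc(f)-\Hc(f_0))$, which proves Remark~1.

\subsection{A uniform P\'olya-Szeg\H{o} estimate}

Call $\chi:\R^3\to[0,\infty[$ {\em admissible} if it is Lipschitz, vanishes at infinity, and $Q(\chi)<\infty$. Its symmetric decreasing rearrangement $\chi^\sharp$ is again admissible, and by the P\'olya-Szeg\H{o} inequality,
\[
\PS(\chi):=Q(\chi)-Q(\chi^\sharp)\ge0 .
\]
Let $B(x):=(1+|x|^2)^{-1/2}$. Then $-\Delta B=3B^5$, and $S_3=3\|B\|_6^4$ is the Sobolev constant. The theorem of \cite{BE} states that
\[
\inf_{b\in\R,\ \lambda>0,\ a\in\R^3}Q(\chi-B_{b,\lambda}^a)\lesssim\|\nabla\chi\|_2^2-S_3\|\chi\|_6^2,
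\qquad B_{b,\lambda}:=b\lambda^{-1/2}B(\cdot/\lambda).
\]

\begin{lemma}\label{bubble}
For admissible $\chi$, $\inf_aQ(\chi-B^a)\lesssim\PS(\chi)+Q(\chi^\sharp-B)$. The same holds with $B$ replaced by $B(\cdot/r)$ for any $r>0$.
\end{lemma}

\prf
Let $\mathcal E>\PS(\chi)+Q(\chi^\sharp-B)$. H\"older's inequality gives
\[
\left(\int\nabla\chi^\sharp\cdot\nabla B\right)^2=9\left(\int\chi^\sharp B^5\right)^2\le S_3\|\chi\|_6^2\,\|\nabla B\|_2^2 .
\]
Hence $\|\nabla\chi^\sharp\|_2^2-S_3\|\chi\|_6^2\le\min_b\|\nabla(\chi^\sharp-bB)\|_2^2$, and so $\|\nabla\chi\|_2^2-S_3\|\chi\|_6^2\lesssim\mathcal E$. Choose $b,\lambda,a$ with $Q(\chi-B^a_{b,\lambda})\lesssim\mathcal E$. If $b<0$, then $\|B_{b,\lambda}\|_6^2\le\|\chi-B_{b,\lambda}^a\|_6^2\lesssim\mathcal E$, and we may replace $b$ by $0$. So let $b\ge0$.

Rearrangement is a contraction in $L^6$. Thus $\|\chi^\sharp-B_{b,\lambda}\|_6^2\lesssim\mathcal E$, and $\|B-B_{b,\lambda}\|_6^2\lesssim\mathcal E$. Moreover $Q(B-B_{b,\lambda})\approx\|B-B_{b,\lambda}\|_6^2$. Indeed, near $(b,\lambda)=(1,1)$ both are comparable to $(b-1)^2+(\lambda-1)^2$. Elsewhere both are comparable to $(1+b)^2$, since $B_{1,\lambda}\rightharpoonup0$ for $\lambda\to0$ and $\lambda\to\infty$. It follows that $Q(\chi-B^a)\lesssim\mathcal E$. The last assertion follows by dilation.
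\prfe

\begin{lemma}\label{ps}
For admissible $\psi$, $\inf_aQ(\psi-u^a)\lesssim\PS(\psi)+Q(\psi^\sharp-u)$.
\end{lemma}

\prf
Let $r_k:=2^{-k}$ for $k=0,\dots,J$, where $r_J/2<r_c\le r_J$, and let $B_k:=B(\cdot/r_k)$. Define increasing functions $\beta_k\in C^1([0,\infty[)$ by $\beta_k\circ u=B_k$ and $\beta_k(0)=0$, continued affinely beyond $u(0)$. Thus
\[
\beta_k'(u(r))=\frac{r_k\,r^3}{(r_k^2+r^2)^{3/2}\,m_0(r)} .
\]
We regard $\beta=(\beta_0,\dots,\beta_J)$ as a curve in Euclidean space.

\step{Properties of $\beta$.}
We claim that
\begin{equation}\label{beta}
|\beta'|\approx1,\qquad\beta_{k+1}'\le4\beta_k',\qquad|\beta_k''|\lesssim\beta_k'\quad\mbox{a.e.}
\end{equation}
The first relation follows from Lemma~\ref{shape} and
\[
\sum_{k=0}^J\frac{r_k^2}{(r_k^2+r^2)^3}\approx\frac1{(r_c+r)^4(1+r)^2},
\]
and the second is immediate. For the third, logarithmic differentiation gives
\[
\frac{|\beta_k''|}{\beta_k'}(u(r))=\frac r{m_0(r)}\left|\frac{3r_k^2}{r_k^2+r^2}-\frac{4\pi r^3\rho_0(r)}{m_0(r)}\right| .
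\]
By Lemma~\ref{shape} the two factors are $\lesssim r_c^2/r^2$ and $\lesssim r^2/r_c^2$ for $r\le r_c$. Both are $\lesssim1$ for $r_c\le r\le R$, and they are $\lesssim r$ and $\lesssim r^{-2}$ for $r\ge R$. This proves (\ref{beta}).

For admissible $\chi$ and $a\in\R^3$,
\[
\nabla\left(\beta(\chi)-\beta(u^a)\right)=\beta'(\chi)\otimes\nabla(\chi-u^a)+\left(\beta'(\chi)-\beta'(u^a)\right)\otimes\nabla u^a .
\]
Integrating the third relation in (\ref{beta}), we see that the last term is
\[
\lesssim\frac{|\beta(\chi)-\beta(u^a)|}{|x-a|}\lesssim\frac{|\chi-u^a|}{|x-a|} .
\]
We apply Hardy's inequality $\int\varphi^2/|x-a|^2\le4\int|\nabla\varphi|^2$ to each of these two bounds and obtain the two halves of
\begin{equation}\label{equiv}
\sum_kQ(\beta_k(\chi)-B_k^a)\approx Q(\chi-u^a).
\end{equation}

\step{One center for each scale.}
Let $\mathcal E>\PS(\psi)+Q(\psi^\sharp-u)$ and $C_1:=1+\sup|\beta'|^2$. Define $\gamma$ by $\gamma(0)=0$ and $\gamma'=(C_1-|\beta'|^2)^{1/2}$. Since rearrangement commutes with increasing functions,
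\[
\sum_k\PS(\beta_k(\psi))=C_1\PS(\psi)-\PS(\gamma(\psi))\le C_1\PS(\psi).
\]
Now apply Lemma~\ref{bubble} to each $\beta_k(\psi)$, and use (\ref{equiv}) with $\chi=\psi^\sharp$ and $a=0$. This yields points $a_k$ such that
\[
\eps_k:=Q(\beta_k(\psi)-B_k^{a_k})\quad\mbox{satisfies}\quad\sum_k\eps_k\lesssim\mathcal E .
\]

\step{A common center.}
By scaling,
\begin{equation}\label{shift}
\|B_k^a-B_k\|_6^2\approx Q(B_k^a-B_k)\approx\min\{r_k,|a|^2/r_k\}.
\end{equation}
The second relation in (\ref{beta}) gives $|\beta_{k+1}(\psi)-B_{k+1}^{a_k}|\le4|\beta_k(\psi)-B_k^{a_k}|$. By Sobolev's inequality, $\|B_{k+1}^{a_k}-B_{k+1}^{a_{k+1}}\|_6^2\lesssim\eps_k+\eps_{k+1}$. Thus, with absolute constants,
\[
\min\{r_k,|a_k-a_{k+1}|^2/r_k\}\le C_2(\eps_k+\eps_{k+1})\le C_3\mathcal E .
\]
Let $j$ be the smallest index with $r_j\le C_3\mathcal E$, and $j:=J$ if there is none. In either case $\sum_{k>j}r_k\lesssim\mathcal E$. For $k<j$ the above minimum is its second entry, so that
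\[
\frac{|a_k-a_j|}{\sqrt{r_k}}\le\sum_{i=k}^{j-1}2^{-\frac{i-k}2}\frac{|a_i-a_{i+1}|}{\sqrt{r_i}}
\lesssim\sum_{i=k}^{j-1}2^{-\frac{i-k}2}\sqrt{\eps_i+\eps_{i+1}} .
\]
By Young's convolution inequality, $\sum_{k<j}|a_k-a_j|^2/r_k\lesssim\mathcal E$. Now (\ref{shift}) gives $\sum_kQ(B_k^{a_k}-B_k^{a_j})\lesssim\mathcal E$. Hence $\sum_kQ(\beta_k(\psi)-B_k^{a_j})\lesssim\mathcal E$, and (\ref{equiv}) completes the proof.
\prfe

\subsection{Leaving the class of rearrangements}

\begin{lemma}\label{cross}
Let $f$ be a state, $\psi:=-U_f$, $h:=\psi^\sharp-u$, and $g:=f^*-f_0^*$. For every $\eta>0$ there is a constant $C_\eta$, depending only on $\eta$, such that
\[
\int_0^\infty|e_\psi-e_u|\,|g|\,ds\le\eta\,Q(h)+C_\eta\left[D_*(f)+N(g)\right].
\]
\end{lemma}

\prf
The radial function $H(r):=\int_r^\infty|h'|$ is non-increasing, and $|h|\le H$. Put
\[
\bar H(\ell):=\ell^{-2}\|H\|_{L^{3/2}(|x|<\ell)}=\left(4\pi\int_0^1H(\xi\ell)^{3/2}\xi^2d\xi\right)^{2/3}\ge H(\ell).
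\]
By Minkowski's inequality in $L^{4/3}(d\ell)$ and Hardy's inequality,
\begin{equation}\label{hardy}
\int_0^\infty\bar H^2d\ell\lesssim\int_0^\infty H^2dr\lesssim Q(H)=Q(h).
\end{equation}

\step{A pointwise bound for $e_\psi-e_u$.}
Fix $s>0$. Write $n=n_u$ and $e=e_u(s)$, and define $\ell=\ell(s)$ by $u(\ell)=-e$. For $\kappa\ge0$ we claim that
\begin{equation}\label{crit}
\|(H-\kappa)_+\|_{3/2}\le n(e)-n(e-\kappa)\quad\Longrightarrow\quad|e_\psi(s)-e|\le2\kappa .
\end{equation}
Indeed, $n_\psi=n_{\psi^\sharp}$, and the triangle inequality gives
\[
n_\psi(e-2\kappa)\le n(e-\kappa)+\|(H-\kappa)_+\|_{3/2}\le n(e).
\]
Hence $e_\psi(s)\ge e-2\kappa$. The upper bound is trivial if $e+2\kappa\ge0$. Otherwise the triangle inequality and the convexity of $n$ give
\[
n_\psi(e+2\kappa)\ge n(e+\kappa)-\|(H-\kappa)_+\|_{3/2}\ge n(e),
\]
and (\ref{crit}) follows.

Let $\theta:=\sup_{r\le\ell}m_0(r)/r\lesssim1$. Since $u(r)-u(r')\le\theta\ln(r'/r)$ for $r\le r'\le\ell$, we have $(e-\kappa+u(r))_+\le(e+u(r\exp(\kappa/\theta)))_+$ for all $r$. Therefore $n(e-\kappa)\le\exp(-2\kappa/\theta)\,n(e)$, and
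\begin{equation}\label{drop}
n(e)-n(e-\kappa)\ge\tfrac12\min\{\kappa/\theta,1\}\,n(e).
\end{equation}
Recall that $n(e)=(s/c_1)^{2/3}$, and define the non-increasing function
\[
t(s):=\inf\left\{t\ge0\ \middle|\ \|(H-t)_+\|_{3/2}\le\tfrac12(s/c_1)^{2/3}\right\}.
\]
By (\ref{drop}), $\kappa=\theta+t(s)$ always satisfies the hypothesis of (\ref{crit}).

If $\ell\le2R$, then Lemma~\ref{shape} gives $n(e)\gtrsim\ell^2(u(\ell/2)-u(\ell))\gtrsim\ell^2\theta$. Moreover $\|(H-\kappa)_+\|_{3/2}\le\ell^2\bar H(\ell)$ for $\kappa\ge\bar H(\ell)$. Hence, for a large absolute constant $C_4$, the choice $\kappa=C_4\bar H(\ell)$ satisfies the hypothesis as well, provided it is at most $\theta$. Altogether,
\begin{equation}\label{point}
|e_\psi(s)-e_u(s)|\lesssim t(s)+
\begin{cases}\min\{\bar H(\ell),1\},&\ell\le2R,\\1,&\ell>2R.\end{cases}
\end{equation}

\step{The first term in (\ref{point}).}
Let $r(t)$ be the radius of the ball $\{H>t\}$. If $t(s)>t>0$, then
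\[
s^{1/3}\lesssim\left(\int(H-t)_+^{3/2}dx\right)^{1/3}\lesssim\sum_{i\ge0}(2^it)^{1/2}\,r(2^it).
\]
By the layer cake formula and (\ref{hardy}),
\[
\int_0^\infty t(s)^{3/2}s^{-2/3}ds\lesssim\sum_{i\ge0}2^{i/2}\int_0^\infty t\,r(2^it)\,dt
\lesssim\int_0^\infty H^2dr\lesssim Q(h).
\]
The Hardy-Littlewood and H\"older inequalities now give
\[
\int_0^\infty t(s)\,|g|\,ds\le\int_0^\infty t(s)\,g^*ds\lesssim Q(h)^{2/3}N(g)^{1/3},
\]
and by Young's inequality this is of the required form.

\step{The second term in (\ref{point}).}
Let $b:=1+f_0^*$. Since $\Phi'(f_0^*)=(E_0-e_u)_+$ and $\Phi''(f)\ge1/(1+f)$,
\begin{equation}\label{breg}
D_*(f)\ge\int_0^\infty\left[\frac{g^2}{2(b+|g|)}+(e_u-E_0)_+|g|\right]ds .
\end{equation}
For $\ell>2R$ we have $e_u-E_0\ge M/(2R)\gtrsim1$, so that $\int_{\ell>2R}|g|\,ds\lesssim D_*(f)$. For $\ell\le2R$, Lemma~\ref{shape} gives $b\lesssim\ell^{-2}$ and
\[
\frac{ds}{d\ell}=\frac32c_1|u'(\ell)|\int(u-u(\ell))_+^{1/2}dx\lesssim\frac1\ell\int_{|x|<\ell}\left(\ln\frac\ell{|x|}\right)^{1/2}dx\lesssim\ell^2 .
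\]
Hence $\int_{\ell\le2R}b\bar H^2ds\lesssim Q(h)$ by (\ref{hardy}). Distinguishing the cases $|g|\le b$ and $|g|>b$, we find that for any $\eta'>0$,
\[
\min\{\bar H,1\}\,|g|\le\eta'\,b\bar H^2+\left(2+\frac1{2\eta'}\right)\frac{g^2}{b+|g|} .
\]
We integrate over $\{\ell\le2R\}$, use (\ref{breg}), and take $\eta'$ to be a small multiple of $\eta$.
\prfe

\subsection{Conclusion of the proof}\label{endsec}

Let $f,\psi,h,g$ be as in Lemma~\ref{cross}. Since $\int\psi\rho_f=2Q(\psi)$, (\ref{bath}) gives
\[
\ekin(f)-Q(\psi)\ge\int_0^\infty e_\psi f^*ds+Q(\psi),
\]
with equality for $f=f_0$. Consequently,
\[
\Hc(f)-\Hc(f_0)\ge\PS(\psi)+Y+\int_0^\infty(e_\psi-e_u)\,g\,ds+D_*(f),
\]
where $Y:=\int(e_\psi-e_u)f_0^*\,ds+Q(\psi^\sharp)-Q(u)$.

Let $\hat f$ be the rearrangement of $f_0$ which is a non-increasing function of $\frac12|v|^2-\psi^\sharp$. It is a state. We use the equality case of (\ref{bath}), the identity $Q(\psi^\sharp)-Q(u)=Q(h)+\int\rho_0h$, and Lemma~\ref{radial}:
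\begin{align*}
Y&=D(\hat f)-\int h\,(\rho_{\hat f}-\rho_0)\,dx+Q(h)\\
&\ge\int_0^\infty\left[\frac47\frac{(m_{\hat f}-m_0)^2}{r^2}+h'\,(m_{\hat f}-m_0)+\frac12r^2h'^2\right]dr\\
&\ge\frac1{16}\int_0^\infty r^2h'^2dr=\frac18Q(h).
\end{align*}
Lemma~\ref{cross} with $\eta=1/16$ now yields
\[
\PS(\psi)+\tfrac1{16}Q(h)\le\Hc(f)-\Hc(f_0)+C\left[D_*(f)+N(g)\right].
\]
Since $\psi$ is admissible, Theorem~\ref{lower} follows from Lemma~\ref{ps}.
\prfe

\section{Proof of Theorem~\ref{sharp}}

We return to the original units, and constants may now depend on $W$, $p$ and $q$. The counterexamples consist of the galaxy and of light, cold clouds which collapse under their own gravity.

\subsection{Collapsing clouds}

Kurth's distribution \cite{Ku} is
\[
K(x,v)=\frac3{4\pi^3}\left(1-|x|^2-|v|^2+|x\times v|^2\right)^{-1/2}
\]
where the bracket is positive and $|x\times v|<1$, and $K=0$ elsewhere. In terms of the radial and tangential velocities the bracket is $(1-|x|^2)(1-|v_t|^2)-v_r^2$. Integration in $v_r$ shows that $K\in L^p$ for $p<2$. It also shows that $K$ is a probability density under which $x$ is uniform in the unit ball and, given $x$, $|v_t|^2$ is uniform in $[0,1]$. On its support $|x|,|v|\le1$.

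For $T>0$ let $\ddot\phi=-\phi^{-2}+\phi^{-3}$ with $\phi(T)=1/2$ and $\dot\phi(T)=0$. Then $\dot\phi^2+\phi^{-2}=2/\phi$, $\phi\ge1/2$, and $\phi(0)\to\infty$ for $T\to\infty$. The function
\[
K_T(t,x,v):=K(x/\phi,\phi v-\dot\phi x)
\]
has the mass function $m(r)=\min\{r^3/\phi^3,1\}$, and it is constant along the characteristics of its own field, which is Lipschitz. Its kinetic energy and its field energy both equal $3/(5\phi)$, and its speeds are at most $3$. Moreover,
\begin{equation}\label{lowL}
\iint_{|x|\le r,\ |x\times v|^2\le l}K_T\,dv\,dx\le\int_0^{2r}3\xi^2\,\frac l{\xi^2}\,d\xi=6\,l\,r .
\end{equation}

\begin{lemma}\label{kurth}
For every $T>0$ there are $\eta\in\,]0,1[$ and $C_T$ with the following property. Let $g(0)\in C^1_c$ be spherically symmetric with $0\le g(0)\le K_T(0)$ and $\|g(0)-K_T(0)\|_1\le\eta$. On an interval $[0,t_1]\subset[0,T]$ let $g$ evolve under its own field and an additional radial Lipschitz force field of modulus at most $\eta$. Then $|\nabla U_g|\le C_T$, and if $t_1=T$, then $\ekin(g(T))>1$.
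\end{lemma}

\prf
Let $\zeta(t)$ be the supremum of the distances in phase space between the characteristics of $g$ and of $K_T$ with a common starting point in $\{g(0)>0\}$. As long as $\zeta\le1$, a particle of $g$ in $\{|x|<r\}$ has $|x\times v|^2\le16r^2$. Its partner has the same angular momentum and lies in $\{|x|<r+\zeta\}$. By (\ref{lowL}), $m_g(r)\le96r^2(r+\zeta)$. We use this for $r\le\zeta$, while for $r>\zeta$ we use
\[
m(r-\zeta)-\min\{\eta,8r^3\}\le m_g(r)\le m(r+\zeta).
\]
In both cases $|m_g-m|/r^2\le C(\zeta+\eta^{1/3})$. Gronwall's lemma gives $\zeta\le C_T\eta^{1/3}$. For small $\eta$ the condition $\zeta\le1$ therefore persists, and $\ekin(g(T))$ is close to $\ekin(K_T(T))=6/5$.
\prfe

Data as in the lemma are obtained by cutting off $K_T(0)$. A {\em cloud} with parameters $\eps,V,T$ is the image of such a datum under (\ref{scale}) with $L=\eps/V^2$ and $\lambda=V^3/\eps^2$. It collapses at the time $TL/V$, and it satisfies
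\begin{equation}\label{cloud}
\|g\|_1\le\eps,\qquad\|g\|_p^p\le C\eps\lambda^{p-1}\quad(p<2),\qquad\eps V^2=\eps^{7/3}\lambda^{2/3}.
\end{equation}
We have $\Phi(f_0+g)-\Phi(f_0)\le g\,(\ln(1+g)+W)$ and $E-E_0\le\frac12|v|^2+|E_0|$. Hence a cloud $g$ at any position satisfies
\begin{equation}\label{init}
d(f_0+g,f_0)\le C\eps\ln(2+\lambda)+2\eps V^2/\phi(0).
\end{equation}
On the other hand, the integrand of $D(f)$ is at least $(E-E_0)_+f\ge(\frac12|v|^2-W)_+f$, so that
\begin{equation}\label{final}
\bar d(f,f_0)\ge\ekin(g)-W\|g\|_1\qquad\mbox{whenever } 0\le g\le f .
\end{equation}

\subsection{A cloud at the center: proof of (b)}

Fix $n$, and choose $T$ with $\phi(0)\ge n^2$. Let $g$ be a centered cloud with $\eps V^2=n$, so that $\lambda=n^{3/2}\eps^{-7/2}$, and let $f(0)=f_0+g$. By (\ref{cloud}) and (\ref{init}), as $\eps\to0$, we have $d(f(0),f_0)\le2/n+o(1)$ and $\|g\|_p\to0$ for $p<9/7$. Also $TL/V\to0$.

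We follow the solution in the units of the cloud. There the part which originates from $f_0$ has mass $M/\eps$, height $\|f_0\|_\infty/\lambda$, and initial speeds at most $\sqrt{2W}/V\le1$. Recall that $\|\nabla U\|_\infty\le C\|\rho\|_1^{1/3}\|\rho\|_\infty^{2/3}$. As long as the speeds of this part are at most $P:=2+(C_T+1)T$, its field is therefore bounded by
\[
CP^2\eps^{-1/3}\lambda^{-2/3}=CP^2\eps^2/n\le\eta
\]
for small $\eps$. Then Lemma~\ref{kurth} applies to the cloud, and it shows that these speeds are in fact at most $P-1$. Hence the lemma applies on all of $[0,T]$. By (\ref{final}), $\bar d(f(TL/V),f_0)\ge n-W\eps$.

This argument is unchanged if the summand $f_0$ of the datum is replaced by a spherically symmetric $C^1_c$ function between $0$ and $f_0$, and we can take that function uniformly as close to $f_0$ as we wish. Choosing $\eps=\eps_n$ small enough proves (b), and with it (a) for $p<9/7$.

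\subsection{Distant clouds: proof of (a) and (c)}

Let $\eps_k,V_k$, $k=1,\dots,n$, be given. Choose $T_k$ so that the corresponding clouds $g_k$ collapse at a common time $t_0$, which is so large that the last term in (\ref{init}) is at most $\eps_k$. Place the clouds far from the galaxy and from each other, and let $f(0)=f_0+\sum g_k$.

As the distances tend to infinity, each of the $n+1$ pieces evolves on $[0,t_0]$ as if it were alone. To see this, let $\zeta(t)$ be the largest deviation of a characteristic from the corresponding characteristic of the isolated piece. While $\zeta\le1$, the spatial densities are uniformly bounded and the forces between different pieces are $o(1)$. By the log-Lipschitz estimate for the Newtonian kernel, the force of a piece on one of its own particles changes by at most $C\zeta(1+|\ln\zeta|)$. Osgood's lemma gives $\zeta\to0$ uniformly on $[0,t_0]$. For large distances, (\ref{init}), (\ref{final}) and Lemma~\ref{kurth} thus yield
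\begin{equation}\label{many}
d(f(0),f_0)\le C\sum_k\eps_k\ln(2+\lambda_k),\qquad
\bar d(f(t_0),f_0)\ge\sum_k\eps_k(V_k^2-W).
\end{equation}

\step{Proof of (c).}
Take $\eps_k=2^{-k}\eps$ and $\eps_kV_k^2=n^{-\theta}$ with $3/q<\theta<1$. Then $\lambda_{k+1}\ge2\lambda_k$. Since $K\in L^{3/2}$ has bounded support, $\tau\,\mathrm{vol}\{K>\tau\}^{7/9}\le C\,\Theta(\tau)$ with $\Theta(\tau):=\min\{\tau,\tau^{-1/6}\}$. By scaling, $g=\sum g_k$ satisfies
\[
\tau\,\mathrm{vol}\{g>\tau\}^{7/9}\le Cn^{-\theta/3}\sum_k\Theta(\tau/\lambda_k).
\]
The norm of the left hand side in $L^q(d\tau/\tau)$ is a constant multiple of $\|g\|_{9/7,q}$. The sum on the right is bounded uniformly in $n$, and its norm in $L^1(d\tau/\tau)$ is $O(n)$. Thus $\|g\|_{9/7,q}^3\le Cn^{3/q-\theta}\to0$. If $\eps=\eps_n\to0$ fast enough, then (\ref{many}) gives $d(f(0),f_0)\to0$ and $\bar d(f(t_0),f_0)\ge n^{1-\theta}-W\eps\to\infty$.

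\step{Lower bounds in (a).}
Let $\gamma:=\frac{7p-9}{3p-3}$, with $\gamma=7/3$ for $p=\infty$. For $9/7\le p<3/2$ we have $0\le\gamma<1$. Take one cloud with $\eps=c\,\delta/|\ln\delta|$ and $\eps\lambda^{p-1}=c$, where $c>0$ is small. By (\ref{cloud}) and (\ref{many}) the datum is admitted in the definition of $\omega_p(\delta)$, and $\bar d(f(t_0),f_0)\ge c'\eps^\gamma-W\eps$, as claimed. For $p\ge3/2$ take $f(0)=(1-c\sqrt\delta)f_0$. Then $\bar d(f(0),f_0)\ge D_*(f(0))=D(f(0))\ge c'\delta$.

\step{Upper bounds in (a).}
Let $p\ge9/7$ and $g=f(0)-f_0$, with $D(f(0))\le\delta$ and $\|g\|_p\le1$. The integrand of $D$ is at least $c\min\{g^2,|g|\}$ everywhere. It is at least $c|g|$ outside the bounded set $\Omega=\{E\le E_0/2\}$, and at least $\frac12|g|\ln|g|$ where $|g|$ is large. Split $g=g_1+g_2+g_3$, where $g_1$ is the restriction to $\Omega\cap\{|g|\le1\}$ and $g_3$ the restriction to $\{|g|>1/\delta\}$. For small $\delta$,
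\[
\|g_1\|_2^2\le C\delta,\qquad\|g_2\|_1\le C\delta,\qquad\|g_2\|_\infty\le1/\delta,\qquad\|g_3\|_1\le C\delta/|\ln\delta| .
\]
By H\"older's inequality, $\|g_1\|_{9/7}^3\le C\delta^{3/2}$, $\|g_2\|_{9/7}^3\le C\delta^{5/3}$, and $\|g_3\|_{9/7}^3\le\|g_3\|_1^\gamma\|g_3\|_p^{3-\gamma}$. Theorem~\ref{main} gives $\omega_p(\delta)\le C\delta+C(\delta/|\ln\delta|)^\gamma$. Since $\gamma\ge1$ if and only if $p\ge3/2$, the proof is complete.
\prfe

\section{Appendix: Proof of Lemma~\ref{shape}}

Let $y:=E_0+u$, so that $y(0)=w$, $y(R)=0$, and $y'=-m_0/r^2$. We have $\rho_0=G(y)$, where $G(y)=0$ for $y\le0$ and
\[
G(y)=\frac{4\pi\sqrt2}\sigma\int_0^y\left(e^{\sigma(y-\xi)}-1\right)\sqrt\xi\,d\xi,\qquad y>0 .
\]
Since $\sigma=1$ or $w=1$, we have $G\approx y^{5/2}$ on $[0,\frac12]$, $G\approx e^y$ on $[\frac12,w]$, and $0\le G'\lesssim G(w)$ on $]-\infty,w]$. As $\rho_0$ is non-increasing, $-y'\ge\frac{4\pi}3r\rho_0$.

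Define $r_*$ by $y(r_*)=\frac12$. On $[0,r_*]$ we get $(e^{-y})'\gtrsim r$, and hence $e^{-y}\gtrsim(r_c+r)^2$. In particular $m_0(r)\lesssim r$ there. Therefore
\[
\left(e^{-y+m_0/r}\right)'=4\pi r\rho_0\,e^{-y+m_0/r}\lesssim r,
\]
which gives the converse bound $e^{-y}\lesssim(r_c+r)^2$. Thus
\[
\rho_0\approx e^y\approx(r_c+r)^{-2},\qquad m_0\approx r^3(r_c+r)^{-2}\qquad\mbox{on }[0,r_*],
\]
and $r_c+r_*\approx1$. For all $r$ we have $w-y(r)\lesssim\rho_0(0)\,r^2\lesssim r^2/r_c^2$. At $r=r_*$ the left hand side is at least $\frac12$, so that $r_*\gtrsim r_c$. It follows that $r_*\approx1$ and $m_0(r_*)\approx1$.

To bound $R$ we quantify the argument of \cite{RaR}. On $[r_*,R[$ we have $(y^{-3/2})'\gtrsim r$. If $R\ge4r_*$, this gives $y(R/2)\lesssim R^{-4/3}$, while
\[
y(R/2)=\int_{R/2}^R\frac{m_0}{r^2}\,dr\ge\frac{m_0(r_*)}R .
\]
Hence $R\approx1$. Since $\rho_0\lesssim1$ on $[r_*,R]$, we also have $m_0\approx1$ on $[r_*,\infty[$. This proves all assertions but the last one. That one follows from $\rho_0(r)\le3m_0(r)/(4\pi r^3)\le\rho_0(0)$ and
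\[
1-\frac{\rho_0(r)}{\rho_0(0)}=\frac{G(w)-G(y(r))}{G(w)}\lesssim w-y(r)\lesssim\frac{r^2}{r_c^2}.
\]
\prfe

\begin{thebibliography}{LMR2}

\bibitem[Al]{Al} Aly, J.~J.: On the lowest energy state of a collisionless self-gravitating system under phase space volume constraints. {\em Monthly Not.\ Royal Astr.\ Soc.} {\bf 241}, 15--27 (1989)

\bibitem[BE]{BE} Bianchi, G., Egnell, H.: A note on the Sobolev inequality. {\em J.\ Funct.\ Anal.} {\bf 100}, 18--24 (1991)

\bibitem[CCH]{CCH} Calvez, V., Carrillo, J.~A., Hoffmann, F.: Uniqueness of stationary states for singular Keller-Segel type models. arXiv:1905.07788

\bibitem[CLM]{CLM} Chavanis, P.-H., Lemou, M., M\'ehats, F.: Models of dark matter halos based on statistical mechanics: I. The classical King model. arXiv:1409.7838

\bibitem[GL]{GL} Guo, Y., Lin, Z.: Unstable and stable galaxy models. {\em Comm.\ Math.\ Phys.} {\bf 279}, 789--813 (2008); arXiv:0704.1012

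\bibitem[GR]{GR} Guo, Y., Rein, G.: A non-variational approach to nonlinear stability in stellar dynamics applied to the King model. {\em Comm.\ Math.\ Phys.} {\bf 271}, 489--509 (2007)

\bibitem[Ki]{Ki} King, I.~R.: The structure of star clusters. III. Some simple dynamical models. {\em Astron.~J.} {\bf 71}, 64--75 (1966)

\bibitem[Ku]{Ku} Kurth, R.: A global particular solution to the initial-value problem of stellar dynamics. {\em Quart.\ Appl.\ Math.} {\bf 36}, 325--329 (1978)

\bibitem[Le]{Le} Lemou, M.: Extended rearrangement inequalities and applications to some quantitative stability results. {\em Comm.\ Math.\ Phys.} {\bf 348}, 695--727 (2016)

\bibitem[LMR1]{LMR1} Lemou, M., M\'ehats, F., Rapha\"el, P.: A new variational approach to the stability of gravitational systems. {\em Comm.\ Math.\ Phys.} {\bf 302}, 161--224 (2011)

\bibitem[LMR2]{LMR2} Lemou, M., M\'ehats, F., Rapha\"el, P.: Orbital stability of spherical galactic models. {\em Invent.\ Math.} {\bf 187}, 145--194 (2012)

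\bibitem[LP]{LP} Lions, P.-L., Perthame, B.: Propagation of moments and regularity for the 3-dimensional Vlasov-Poisson system. {\em Invent.\ Math.} {\bf 105}, 415--430 (1991)

\bibitem[Lo]{Lo} Loeper, G.: Uniqueness of the solution to the Vlasov-Poisson system with bounded density. {\em J.\ Math.\ Pures Appl.} {\bf 86}, 68--79 (2006)

\bibitem[LS]{LS} Lorentz, G.~G., Shimogaki, T.: Interpolation theorems for operators in function spaces. {\em J.\ Funct.\ Anal.} {\bf 2}, 31--51 (1968)

\bibitem[Pf]{Pf} Pfaffelmoser, K.: Global classical solutions of the Vlasov-Poisson system in three dimensions for general initial data. {\em J.\ Differential Equations} {\bf 95}, 281--303 (1992)

\bibitem[RaR]{RaR} Ramming, T., Rein, G.: Spherically symmetric equilibria for self-gravitating kinetic or fluid models in the nonrelativistic and relativistic case---a simple proof for finite extension. {\em SIAM J.\ Math.\ Anal.} {\bf 45}, 900--914 (2013)

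\bibitem[RR]{RR} Rein, G., Rendall, A.: Compact support of spherically symmetric equilibria in non-relativistic and relativistic galactic dynamics. {\em Math.\ Proc.\ Camb.\ Phil.\ Soc.} {\bf 128}, 363--380 (2000)

\bibitem[RT]{RT} Rein, G., Taegert, L.: Gravitational collapse and the Vlasov-Poisson system. arXiv:1509.09154

\bibitem[Sch]{Sch} Schaeffer, J.: Global existence of smooth solutions to the Vlasov-Poisson system in three dimensions. {\em Comm.\ Partial Differential Equations} {\bf 16}, 1313--1335 (1991)

\bibitem[WZS]{WZS} Wiechen, H., Ziegler, H.~J., Schindler, K.: Relaxation of collisionless self-gravitating matter: the lowest energy state. {\em Monthly Not.\ Royal Astr.\ Soc.} {\bf 232}, 623--646 (1988)

\end{thebibliography}
\end{document}
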